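# Antibonding gap and ferromagnetic polaron in the doped $t$–$J$ ladder

Claude

*Autonomous unpublished manuscript*

The excitations of the two-leg $t$–$J$ ladder that are odd under exchange of the legs are studied rigorously, with estimates uniform in the length. For strong rungs they are gapped at every filling. In the isotropic ladder they are gapped at all sufficiently small electron densities, for $J$ between $0$ and slightly more than $2t$. For $J<2t$ the gap is $2t-\pi^2t\rho^2+o(\rho^2)$, where $\rho$ is the number of electrons per rung. This reduction is independent of $J$ and four times that of band theory. The lowest odd excitation is a ferromagnetic polaron whose spin grows without bound as $\rho\to0$, although the model has no ferromagnetic coupling.

&nbsp;

Doped ladders are among the simplest correlated systems in which gapped and gapless modes coexist. Poilblanc, Scalapino and Hanke [1] sorted the modes of the $t$–$J$ ladder by spin and leg parity. From $2\times5$ and $2\times10$ clusters they concluded that the antibonding modes stay gapped even at densities where the spin gap is lost. Here we prove this gap for arbitrarily long ladders, both for strong rungs and for the dilute isotropic ladder. In the latter case we also find its exact leading dependence on the density and the structure of the excitation.

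The Hamiltonian of the open $2\times L$ ladder is

$$
H=-\sum_{\langle il\rangle}\Big[t_{il}\sum_\sigma(c^\dagger_{i\sigma}c_{l\sigma}+{\rm H.c.})+J_{il}P_{il}\Big],\qquad P_{il}=\tfrac14n_in_l-\mathbf S_i\cdot\mathbf S_l, \tag{1}
$$

projected on the states without doubly occupied sites. The couplings are $t,J\ge0$ on the legs and $t',J'\ge0$ on the rungs. The ladder is isotropic if $t'=t$ and $J'=J$. There are $N\ge1$ electrons, and $\rho=N/L=2\langle n\rangle$.

The phase diagram has been studied by exact diagonalization [1,2] and matrix product states [3], and its Hubbard analogue by weak-coupling renormalization [4]. The position of the empty antibonding band has been estimated in Hartree–Fock theory [3]. The screening of an electron in an upper subband has been treated by field theory [5]. Rigorous results include the limit $t'/t\to\infty$ without exchange [6] and the energy of the dilute one-dimensional Fermi gas [7]. Such energy asymptotics have errors proportional to $L$, so they do not determine a gap. The usual stability theorems for gapped systems do not apply either, because the ladder has low-lying states at generic filling [8]. The closest rigorous work is Grover's proof of Hubbard charge and spin gaps in the presence of possibly gapless modes [9]. It concerns $U(1)$ quantum numbers and requires an on-site energy that dominates the hopping. The isotropic ladder has no such small coupling, and leg parity is conserved only modulo two. We know of no earlier proof of its antibonding gap at positive hole and electron densities.

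Our aim is to control this gap at fixed $N$. Let $b_{j\sigma},a_{j\sigma}=(c_{j1\sigma}\pm c_{j2\sigma})/\sqrt2$ be the bonding and antibonding orbitals of rung $j$, and let $R_j$ exchange its two sites. An isolated rung has three even levels: empty, bonding and singlet, with energies $0,-t',-J'$. It has two odd levels: antibonding and triplet, with energies $t'$ and $0$. A triplet rung holds one electron of each band. The product $R=\prod_jR_j$ commutes with $H$. Let $E(N)$ be the ground-state energy and $E_-(N)$ the lowest energy with $R=-1$. Then

$$
\Delta=E_-(N)-E(N)
$$

is a lower bound for both the spin and the charge antibonding gaps of Ref. [1].

Free fermions give a point of comparison. For $t'=t$ and small $\rho$, the cheapest odd excitation moves an electron from $k_F=\pi\rho/2$ to the bottom of the upper band, so $\Delta\simeq2t-\pi^2t\rho^2/4$. Hartree–Fock theory adds a term proportional to $J\rho$ [3]. For $J<2t$ we shall find no linear term and a different quadratic one.

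All the proofs construct trial states by measurements, and we begin with the tools. A *window* $I$ is a finite interval of rungs, and $I(r)$ is $I$ enlarged by $r$ rungs on each side. Rungs outside $[1,L]$ are regarded as empty. Let $n_j$ be the electron number of rung $j$ and $q_j=(1-R_j)/2$. Write $N_I$, $D_I$ and $S_I$ for the numbers of electrons, odd rungs and singlet rungs in $I$. A property holds *surely* if the state lies in the corresponding subspace. The positive constants $C,c$ never depend on $N$ or $L$.

Let $\chi=(\chi_\alpha)$ be real functions of some commuting observables, with $\sum_\alpha\chi_\alpha^2=1$. Let $\psi_z$ be the components of a normalized state $\psi$ in their joint eigenspaces. The *cost* of the measurement with outcomes $\chi_\alpha\psi$ is given by the IMS formula [10],

$$
\sum_\alpha\langle\chi_\alpha\psi,H\chi_\alpha\psi\rangle-\langle\psi,H\psi\rangle
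=-\tfrac12\sum_{z,z'}|\chi(z)-\chi(z')|^2\langle\psi_z,H\psi_{z'}\rangle. \tag{2}
$$

Two consequences will be used repeatedly.

*Selection.* Suppose $\psi$ lies an energy $e$ above the minimum of a sector, and the measurement preserves the sector and costs at most $e'$. Every outcome has nonnegative excess energy. Hence an outcome of probability $p$ has excess at most $(e+e')/p$.

*Counting.* Let $\chi$ be a Lipschitz function of one or several smoothed counts $Y=\sum_j\xi_jn_j$, whose profiles vary only inside a window $W$, with slope at most $1/\lambda$. Only hops inside $W$ contribute to (2), so

$$
\text{cost}\le C\,t\,\lambda^{-2}\langle N_W\rangle. \tag{3}
$$

The main difficulty is that even the ground state contains an extensive number of odd rungs, created in pairs. The first lemma locates an odd rung at a cost independent of $L$.

**Lemma 1.** *For every integer $\ell\ge4$ there are a window $I$ of $\ell$ rungs and an odd $N$-electron state with $D_I\ge1$ surely and energy at most $E_-(N)+C(t+J)/\ell$.*

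*Proof.* Put $\theta_j=\prod_{i\le j}R_i$. In the odd sector $\theta_j=1$ for $j\le0$ and $\theta_j=-1$ for $j\ge L$. The rung terms of $H$ commute with every $\theta_i$. The leg term $H_j$ between rungs $j$ and $j+1$ commutes with $\theta_i$ for $i\ne j$. The part of it that flips $\theta_j$ is $w_j=(H_j-R_jH_jR_j)/2$, and $\|w_j\|\le2(t+J)$.

Let $\bar\theta_B$ be the average of $\theta_j$ over a window $B$. For $s\ge0$ set

$$
\ell_s=2^s\ell,\qquad \eta_s=2^{-1-s/4},\qquad \delta_s=\eta_s-\eta_{s+1}.
$$

Say that a state is *at level $s$* if $|\bar\theta_B|\le\eta_s$ surely for some fixed window of length $\ell_s$. The lowest odd state is at level $s$ for large $s$, since a window centered at the origin has $|\bar\theta_B|\le2L/\ell_s$.

To pass from level $s+1$, with window $B$, to level $s$, let $B_0,\dots,B_{\ell_s}$ be the successive subwindows of length $\ell_s$. The average $\bar\theta_B$ is the mean of the first and last subwindow averages. So either one of these two has modulus at most $\eta_{s+1}$, or they have opposite signs. Successive averages differ by at most $2/\ell_s\le2\eta_{s+1}$. In every configuration, therefore, some $B_x$ has $|\bar\theta_{B_x}|\le\eta_{s+1}$.

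Define $u_x=(\eta_s-|\bar\theta_{B_x}|)_+$ and $\chi=u/|u|$. At least $\delta_s\ell_s/4$ components of $u$ are at least $\delta_s/2$, so $|u|^2\ge\delta_s^3\ell_s/16$. Flipping one $\theta_j$ changes at most $\ell_s$ components, each by at most $2/\ell_s$. For two configurations of level $s+1$ related by such a flip,

$$
|\chi-\chi'|^2\le\frac{|u-u'|^2}{|u||u'|}\le\frac{64}{\delta_s^3\ell_s^2}=C\,2^{-5s/4}\ell^{-2}.
$$

Set this weight to zero unless both configurations are of level $s+1$. It is then a function of the $\theta_i$ with $i\neq j$ only, and it vanishes for $j\notin B$. Thus, for any operators $W_j\ge\pm w_j$ commuting with those $\theta_i$, Eq. (2) gives

$$
\text{cost}\le C\,2^{-5s/4}\ell^{-2}\sum_{j\in B}\langle W_j\rangle. \tag{4}
$$

Every outcome is at level $s$, and we keep the one of lowest energy. With $W_j=2(t+J)$ the cost is at most $C(t+J)2^{-s/4}/\ell$, which is summable in $s$. At level $0$ we have $|\bar\theta_I|\le1/2$. Then $\theta$ is not constant on $I$, so $I$ contains an odd rung. ∎

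For strong rungs this settles the question at all fillings, including the two studied in Ref. [1].

**Theorem 1.** *There is an absolute constant $C$ such that, for all $N$ and $L$,*

$$
\Delta\ge\min(2t',J')-C(t+J).
$$

*If $\rho<1$, then also $\Delta\ge2t'-C(t+J)/(1-\rho)$.*

*Proof.* Apply Lemma 1 with $\ell=4$ and measure the states of the four rungs. Replace one odd rung by an even one with the same electron number. The rung energy drops by $2t'$ or $J'$, and at most five leg terms are affected. This gives the first bound.

For the second, remove the antibonding electron from the odd rung instead. This gives $E(N-1)\le E_-(N)-t'+C(t+J)$. In a ground state of $N-1$ electrons, some rung is empty with probability at least $1-\rho$. Selecting that outcome and adding a bonding electron there gives $E(N)\le E(N-1)-t'+C(t+J)/(1-\rho)$. ∎

We now turn to the isotropic ladder, where the density takes the place of the small coupling.

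**Theorem 2.** *For every $\varepsilon>0$ there is $\gamma>0$ such that the isotropic ladder has $\Delta\ge(2-\varepsilon)t$ whenever $0\le J\le(2+\gamma)t$ and $1\le N\le\gamma L$.*

**Theorem 3.** *Fix $0\le J<2t$ in the isotropic ladder. As $\rho\to0$ and $N\to\infty$ in any manner, in particular with the thermodynamic limit taken first,*

$$
E_-(N)-E(N-1)=-t+o(\rho^2),\qquad E(N)-E(N-1)=-3t+\pi^2t\rho^2+o(\rho^2).
$$

*Consequently*

$$
\Delta=2t-\pi^2t\rho^2+o(\rho^2).
$$

From now on $t=1$, and $E$ and $E_-$ denote the energies of $K=H+3N$. This leaves $\Delta$ unchanged. As a quadratic form on the allowed states,

$$
K=\sum_{\langle il\rangle}K_{il},\qquad K_{il}=\sum_\sigma(c_{i\sigma}-c_{l\sigma})^\dagger(c_{i\sigma}-c_{l\sigma})-JB_{il}^\dagger B_{il}. \tag{5}
$$

The sum runs over the infinite ladder, and $B_{il}$ annihilates a singlet on the bond. The one-body part $h$ has the bands $\epsilon_k=2-2\cos k$ and $2+\epsilon_k$.

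At $J=2$, $K_{il}$ equals one minus the operator exchanging the two sites, so it is nonnegative. A rung term equals $2q_j$ plus $2-J$ times the singlet projector. Let $K_I$ be the sum of the terms inside $I$, and $T_I$ the one-body part of its leg terms. Interpolating between $J=0$ and $J=2$ gives, for $0\le J\le2$,

$$
K_I\ge\kappa T_I+2\kappa S_I+2D_I,\qquad\kappa=1-J/2. \tag{6}
$$

We shall also remove electrons by *attenuation*. Each orbital on rung $j$ is mixed with an empty auxiliary orbital, with transmission amplitude $\beta_j\in[0,1]$, and the auxiliary orbitals are traced out. This creates no double occupancy. Since (5) is normal ordered, the new energy is obtained by replacing each $c$ by $\beta_jc$.

*Proof of Theorem 2.* We first show that, for $J\le3$ and small $\rho$,

$$
E(N')-E(N'-1)\le C\rho^{2/3}\qquad(1\le N'\le N). \tag{7}
$$

Take a ground state of $N'-1$ electrons and $\lambda=\lceil\rho^{-1/3}\rceil$. Some window $W\subset[1,L]$ of $\lambda$ rungs has $\langle N_{W(1)}\rangle\le C\rho\lambda$. Measure whether $W$ is empty. Only the terms at its two ends contribute to the cost, and they vanish when $W(1)$ is empty. By selection, the empty outcome has excess at most $C\rho\lambda$. An electron can then be added inside $W$ with energy $C/\lambda^2$, which proves (7).

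Now assume $\Delta\le2$, and take the state and window $I$ of Lemma 1. Let $K^*$ denote $K$ at $J=2$, so that $K_{il}\ge K_{il}^*-\gamma$. Empty a window $I'=[x,y]\supset I$ by attenuation. The new energy is at least $E(N)-C\gamma^{2/3}|I'|$ by (7). Hence

$$
2\le\langle K^*_{I'}\rangle\le\Delta+C/\ell+C\gamma^{2/3}|I'|+\langle n_{x-1}+n_{y+1}\rangle. \tag{8}
$$

In particular $\langle K^*_{I(\ell)}\rangle\le C$ if $\gamma^{2/3}\ell\le1$.

A state annihilated by $K_B^*$ is invariant under all exchanges of sites in $B$, so it has at most one electron of each spin there. By finite dimensionality, $N_B\le2+C_\lambda K_B^*$ for any $\lambda$ and any window with $|B|\le\lambda$. Dividing $I(\ell)$ into such windows gives $\langle N_{I(\ell)}\rangle\le6\ell/\lambda+C'_\lambda$. Thus for some $0\le r<\ell$ the last term of (8), with $I'=I(r)$, is at most $6/\lambda+C'_\lambda/\ell$. Choose $\lambda$ large, then $\ell$ large, then $\gamma$ small. ∎

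Theorem 3 requires errors smaller than the Fermi energy, and two further lemmas provide them. Fix $J<2$; constants may now depend on $J$. Put

$$
\mu=\max\Big\{\rho^2,\ \max_{1\le N'\le N}[E(N')-E(N'-1)]\Big\},
$$

which tends to zero with $\rho$ by (7). The one-body levels of $T_I$ are $2-2\cos(\pi s/|I|)$, $s=0,1,\dots$, each fourfold degenerate. The Pauli principle gives

$$
T_I\ge c\,(N_I-4)_+^3/|I|^2. \tag{9}
$$

**Lemma 2.** *Let $d\in\{0,1\}$ and $\delta\ge0$. Suppose a state of $N'\le N$ electrons has $D_I\ge d$ surely and energy at most $E(N')+2d+\delta$. Then*

$$
\langle K_I\rangle-2d+\mu\langle N_I\rangle\le C(\delta+\mu+\mu^{3/2}|I|).
$$

*Proof.* Let $\lambda=\lceil\mu^{-1/2}\rceil$, $I_s=I(s\lambda)$ and $F_s=\langle K_{I_s}\rangle-2d$. By (6), $F_s\ge\kappa\langle T_{I_s}\rangle$. Attenuate with $\beta=0$ on $I_s$, rising linearly to $1$ at the end rungs of $I_{s+1}$. After dropping negative exchange terms, the new energy inside $I_{s+1}$ is at most

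$$
(2/\kappa)(F_{s+1}-F_s)+2\lambda^{-2}\langle N_{I_{s+1}}\rangle.
$$

All other terms are unchanged, and the new total energy is at least $E(N')-\mu\langle N_{I_{s+1}}\rangle$. Therefore

$$
F_{s+1}\le\delta+(2/\kappa)(F_{s+1}-F_s)+3\mu\langle N_{I_{s+1}}\rangle.
$$

By (9), the last term is at most $F_{s+1}/2+C(\mu+\mu^{3/2}|I_{s+1}|)$. It follows that

$$
F_s\le(1-\kappa/4)F_{s+1}+\delta+C\big((s+1)\mu+\mu^{3/2}|I|\big).
$$

The sequence $F_s$ is bounded, so iteration gives the bound on $F_0$. Equation (9) then bounds $\langle N_I\rangle$. ∎

Next fix a large number $M$ and put $\ell=\lceil M/\sqrt\mu\rceil$. We take $\rho$ small and $N$ large depending on $M$. The constants $C$ do not depend on $M$.

Let $I$ have $3\ell$ rungs. A state with $D_I\ge d$ surely is called *$r$-clean* if, in $I(r)$:

1. there are exactly $d$ odd rungs and no singlet rung;
2. bonding electrons are more than $2r$ rungs apart;
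3. for $d=1$, a bonding electron within $r$ rungs of the antibonding electron forms a triplet with it.

By condition 2, condition 3 concerns at most one electron.

**Lemma 3.** *Let $\psi$ be one of the following:*

- *for $d=0$, a ground state of $N'\le N$ electrons;*
- *for $d=1$, an odd $N$-electron state with $D_I\ge1$ surely and energy at most $E_-(N)+\mu/M$, where $\Delta\le2$ is assumed.*

*Then there is a normalized $4$-clean state $\phi$ with $\|\phi-\psi\|\le C/M$ whose energy exceeds $E(N')$, respectively $E_-(N)$, by at most $C\mu/M$. It is obtained from $\psi$ by an operator commuting with all $n_j$ and $q_j$.*

*Proof.* Put $W=I(\ell)$ and $A=M^3$. Lemma 2 gives $\langle N_{I(2\ell)}\rangle\le CM$. Take a count $Y$ whose profile is $1$ on $W$ and falls to zero at the ends of $I(2\ell)$. Make a two-outcome measurement that switches between $Y=A-1$ and $Y=A$. It costs at most $C\mu/M$ by (3), and the upper outcome has probability at most $C/M^2$. Keep the lower outcome $\psi_1$. It lies in the subspace $\mathcal V=\{D_I\ge d,\ N_W\le A\}$. By Lemma 2 and (6),

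$$
\langle T_W+S_W+D_W-d\rangle_{\psi_1}\le C\mu M. \tag{10}
$$

For $1\le r<\ell$ let $Q_r$ project on the $r$-clean states in $\mathcal V$. These projections decrease with $r$. For a pair of electrons, let $\Pi$ be $1$ if both are bonding, the spin-singlet projector if exactly one is, and $0$ otherwise. As forms on $\mathcal V$,

$$
1-Q_r\le D_W-d+S_W+\sum_{\substack{\text{pairs in }W\\|x-y|\le2r}}\Pi, \tag{11}
$$

where $x,y$ are the rungs of the pair.

Use the discrete Hardy inequality

$$
\sum_{x\in W}\frac{|u(x)|^2}{(1+|x-y|)^2}\le C|u(y)|^2+C\sum_{x,x+1\in W}|u(x+1)-u(x)|^2
$$

for $u=\Pi\psi_1$ in first quantization, with all other coordinates fixed. Two bonding electrons share a rung only in a singlet rung. A singlet of one bonding and one antibonding electron on a rung would be a double occupancy. So the contact terms sum to at most $C\langle S_W\rangle$. Each electron has at most $A$ partners in $W$, so the gradient terms sum to at most $CA\langle T_W\rangle$.

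Together with (10) and (11), this bounds the sum of $r^{-2}\|(1-Q_{2r+1})\psi_1\|^2$ over the powers of two in $[4,\mu^{-1/4}]$ by $CA\mu M$. For one such $r$, therefore,

$$
r^{-2}\|(1-Q_{2r+1})\psi_1\|^2\le CA\mu M/\log(1/\mu). \tag{12}
$$

The compression of $K$ to $\mathcal V$ maps $(s+1)$-clean states to $s$-clean states. Indeed, terms not touching $I(s)$ preserve the three conditions there. For terms touching $I(s)$, any two electrons on equal or adjacent rungs form a triplet. The exchange terms then vanish and the hopping is free. A free hop along the ladder preserves band and spin and changes distances by at most one.

Thus $K$ changes $\Lambda=\sum_sQ_s$ by at most one. The blocks of $K$ that change $\Lambda$ involve only terms inside $W$, so they have norm at most $6A$. Measure with $\chi=(\sin\vartheta,\cos\vartheta)$, where $\vartheta$ rises linearly from $0$ at $\Lambda=r$ to $\pi/2$ at $\Lambda=2r$ and is constant elsewhere. The first outcome is $4$-clean. By (2) and (12), the cost is at most $CA^2\mu M/\log(1/\mu)$, and the second outcome has probability at most $CAM\sqrt\mu$. For small $\mu$ these are below $\mu/M$ and $M^{-2}$. Selection gives the energy bound. The norm bound follows because both discarded outcomes had probability $O(M^{-2})$. ∎

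*Proof of Theorem 3.*

*Step 1: polarizing a window.* Let $\psi$ be a ground state of $N'\le N$ electrons, which is even by Theorem 2. Let $Z\subset[1,L]$ have $\ell$ rungs, and apply Lemma 3 with $d=0$ to $I=Z(\ell)$.

Take two counts $Y_1,Y_2$ whose profiles equal $1$ on the far left and $0$ on the far right. The first drops across the left third of $I$, and the second across the right third. Measure each with the functions $\cos[\pi(Y-\nu)/2]$, supported on $|Y-\nu|<1$, for $\nu\in\mathbb Z$. This costs at most $C\mu/M$.

Number the electrons from the left. In the outcome $(\nu_1,\nu_2)$, at most $\nu_1$ electrons lie to the left of $I$, and at least $\nu_1$ lie to the left of $Z$. The corresponding statements hold for $\nu_2$. So electrons $\nu_1+1,\dots,\nu_2$ surely lie in $I$ and include all those in $Z$.

Between clean configurations of this kind, $K$ moves these electrons without changing their order or spins, and with amplitudes independent of those spins. This is a local form of the Ogata–Shiba factorization [11]. We may therefore reset all these spins to up at no cost in energy.

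Averaging over outcomes gives an even mixed state $\omega$ with excess $e\le C\mu/M$, in which all electrons in $Z$ are bonding and up. Its distribution of the $n_j$ is that of $\phi$.

Let $g$ be a smooth real bump on the scale $\ell$, supported in the interior of $Z$, with $\sum g_j^2=1$. Put $X=\sum g_j^2n_j\le CN_Z/\ell$. Lemma 2 and (9) give $\|N_Z\psi\|,\|N_Z\phi\|\le CM$. Hence

$$
|\langle X\rangle_\omega-\langle X\rangle_\psi|\le C\sqrt\mu/M. \tag{13}
$$

*Step 2: adding or removing an electron.* Let $f$ be a normalized up-spin orbital in the interior of $Z$, with $\bar\epsilon=\langle f,hf\rangle$ and $\zeta=\|(h-\bar\epsilon)f\|$. Consider states with no down spin in $Z$. On them, $c^\dagger(f)$ and $c(f)$ respect the constraint, and the exchange terms inside $Z$ vanish. The form $K$ is then the sum of $\bar\epsilon\,n_f$, an operator commuting with $c(f)$, and an operator of norm $\zeta$ that changes $n_f$.

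Measuring $n_f$ in $\omega$ thus costs at most $\zeta$. If $p=\langle n_f\rangle_\omega$, selection gives

$$
E(N'+1)\le E(N')+\bar\epsilon+\frac{e+\zeta}{1-p},\qquad
E(N'-1)\le E(N')-\bar\epsilon+\frac{e+\zeta}{p}. \tag{14}
$$

First take $N'=N-1$ and $f=g$ in the antibonding band. Then $p=0$, both $\bar\epsilon-2$ and $\zeta$ are $O(\ell^{-2})$, and the new state is odd. So

$$
E_-(N)\le E(N-1)+2+C\mu/M. \tag{15}
$$

*Step 3: the chemical potential.* Now take $f_j=g_je^{ikj}$ in the bonding band, with occupation $p(k)$. Both $|\bar\epsilon-\epsilon_k|$ and $\zeta$ are at most $C(|k|/\ell+\ell^{-2})$. Parseval's identity and Lemma 2 give

$$
\int_{-\pi}^{\pi}p(k)\frac{dk}{2\pi}=\langle X\rangle_\omega,\qquad
\int_{-\pi}^{\pi}\epsilon_k\,p(k)\frac{dk}{2\pi}\le\frac C\ell\langle T_Z\rangle_\omega+\frac C{\ell^3}\langle N_Z\rangle_\omega\le C\mu^{3/2}. \tag{16}
$$

By averaging over translates, choose $Z$ with $\langle X\rangle_\psi\le N/(L-\ell+1)$. Since $\ell/L\le2M/N$, Eq. (13) gives $\langle X\rangle_\omega\le\rho+C\sqrt\mu/M$ for large $N$. By (16), some $k$ with $|k|\le\pi(\rho+\sqrt{\mu/M})$ has $1-p(k)\ge M^{-1/2}/4$. The first inequality in (14) then yields

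$$
E(N'+1)-E(N')\le\pi^2\rho^2+C\mu M^{-1/2}\qquad(0\le N'<N). \tag{17}
$$

By the definition of $\mu$, it follows that $\rho^2\le\mu\le10\rho^2$ for large $M$.

For the opposite bound take $N'=N$ and $\alpha=M^{-1/3}$. By Lemma 2, on average at most $CM$ electrons lie within $\ell$ rungs of the ends. Averaging over translates and using (13), we can choose $Z$ with $\langle X\rangle_\omega\ge(1-\alpha)\rho$.

Momenta $|k|<(1-3\alpha)\pi\rho$ contribute at most $(1-3\alpha)\rho$ to the first integral in (16). By the second integral, momenta $|k|>C_1\rho\alpha^{-1/2}$ contribute at most $\alpha\rho$, if $C_1$ is large. Some $k$ in between therefore has $p(k)\ge c\alpha^{3/2}$, while $e+\zeta\le C\rho^2\alpha^{5/2}$. The second inequality in (14) yields

$$
E(N)-E(N-1)\ge\pi^2\rho^2(1-CM^{-1/3}). \tag{18}
$$

Together with (15), this shows that $\Delta\le2$.

*Step 4: the lower bound on $E_-$.* We first improve the cost in Lemma 1. Let $v_j$ be the sum of the two leg terms of $K$ between rungs $j$ and $j+1$. Then $0\le v_j\le4$ and $w_j=(v_j-R_jv_jR_j)/2$. Since $R_j=1-2q_j$, we have $R_jv_jR_j\le2v_j+32q_j$. So (4) holds with $W_j=2v_j+16q_j$.

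All the intermediate states in Lemma 1 have energy at most $E(N)+C$. Lemma 2 with $d=0$ therefore gives

$$
\sum_{j\in B}\langle W_j\rangle\le8\langle K_{B(1)}\rangle\le C(1+\mu^{3/2}2^s\ell).
$$

The total cost is at most

$$
C(\ell^{-2}+\mu^{3/2}/\ell)\le\mu/M. \tag{19}
$$

Call the resulting window $Z$, and apply Lemma 3 with $d=1$ to $I=Z(\ell)$. In $\phi$ the window $I(4)$ contains exactly one antibonding electron, which lies in $Z$.

Remove it by forming the mixture of the vectors $a_{x\sigma}\phi$, $x\in I$. The bonding kinetic energy and all terms not touching $I$ keep their expectations. The exchange terms touching $I$ vanish before and after, since $B_{il}\phi=0$ and $B_{il}$ commutes with $a_{x\sigma}$. The antibonding one-body terms touching $I$ vanish afterwards. Hence

$$
E(N-1)\le\sum_{x\in I,\sigma}\langle a_{x\sigma}\phi,Ka_{x\sigma}\phi\rangle=\langle K\rangle_\phi-2-\tau, \tag{20}
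$$

where $\tau=\sum_{x,x+1\in I}\sum_\sigma\|(a_{x+1,\sigma}-a_{x\sigma})\phi\|^2\ge0$. Thus $E_-(N)\ge E(N-1)+2-C\mu/M$. Since $M$ is arbitrary, this bound together with (15), (17) and (18) proves the theorem. ∎

The same argument reveals the nature of the excitation. By Theorem 3, the antibonding electron has almost no kinetic energy, although it cannot pass freely through an electron with which it forms a singlet. It achieves this by aligning the spins around it.

**Theorem 4.** *Fix $0\le J<2$ and an integer $m\ge1$. Let $M$ be large, and then let $\rho$ be small and $N$ large. There are odd states of energy at most $E_-(N)+\rho^2/M$ in which a fixed window $Z$ of $\lceil M/\rho\rceil$ rungs surely contains an odd rung. In every such state, with probability at least $1-C_mM^{-1/3}$, the window contains exactly one antibonding electron, and this electron and the $m$ electrons nearest to it have total spin $(m+1)/2$.*

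Ties in distance are broken by a fixed rule.

*Proof.* Since $\rho^2\le\mu\le10\rho^2$, the previous estimates apply with $M$ changed by a bounded factor. Existence follows from the left side of (19). By Lemma 3 it suffices to prove the second statement for the clean state $\phi$.

Let $p_x$ be the probability that the antibonding electron is on rung $x$. Let $e_x\ge0$ be the excess over $E(N-1)$ after its removal from that rung. Equations (15) and (20) give

$$
\tau+\sum_xp_xe_x\le C\rho^2/M. \tag{21}
$$

Put $r=\lceil M^{1/3}/\rho\rceil$. We first show that, with high probability, at least $m$ other electrons lie within distance $r$ of $x$. Choose $m$ disjoint cells of $\lfloor r/m\rfloor$ rungs within that distance and inside $[1,L]$. Let $Y_s$ be a count supported in cell $s$, with profile $1$ on its middle half, and put $\vartheta_s=\frac\pi2\min(Y_s,1)$. Measure the state after removal with

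$$
\chi_s=\cos\vartheta_s\prod_{s'<s}\sin\vartheta_{s'}\quad(1\le s\le m),\qquad\chi_0=\prod_s\sin\vartheta_s.
$$

By (3) and Lemma 2, this costs at most $C_m(e_x+\rho^2M^{-1/3})$.

In an outcome $s\ge1$ the middle half of cell $s$ is empty, so an electron can be added with energy $C_m/r^2$. By (18), such an outcome has energy at least $E(N)-C_m/r^2\ge E(N-1)+\rho^2$. If fewer than $m$ electrons are within distance $r$, some cell is empty and $\chi_0=0$. Selection and (21) bound the probability of this event by $C_mM^{-1/3}$.

Now fix the positions and bands of the other electrons, and let $u(x)$ be the spin-valued amplitude of $\phi$ with the antibonding electron at $x$. Let $P_y$ project on its singlet with the bonding electron at $y$. Since $P_yu(y)=0$,

$$
|P_yu(x)|^2\le|x-y|\sum_{\text{bonds between }x\text{ and }y}|\nabla u|^2.
$$

Sum over the pairs with $|x-y|\le r$ and $y$ among the $m$ electrons nearest to $x$. Each bond occurs for at most $2m$ values of $y$, and for at most $r$ values of $x$ for each. The total singlet weight is therefore at most $2mr^2\tau\le C_mM^{-1/3}$.

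Finally, the sum of the $m$ singlet projectors is $m/4-\mathbf S_0\cdot\mathbf S'$, where $\mathbf S_0$ is the spin of the antibonding electron and $\mathbf S'$ is the total spin of its $m$ neighbors. This operator vanishes for total spin $(m+1)/2$ and is at least $1/2$ otherwise. The theorem follows. ∎

We close with the consequences for the phase diagram of Ref. [1]. The antibonding gap inferred there holds in the thermodynamic limit on a strip of positive width along the low-density edge. The strip extends from $J=0$ past the two-electron binding threshold $J=2t$. For $J<2t$, however, the gap is not that of a weakly perturbed band. The bonding electrons have the chemical potential of spinless fermions, and the antibonding electron avoids an interaction shift of the same order by polarizing its surroundings. The mechanism is related to Müller-Hartmann's low-density route to ferromagnetism [12] and to the one-electron Kondo lattice [13]. Here it acts locally, in an excited state.

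Several questions remain open. Our constants are not optimized, and the isotropic results do not reach the densities $\langle n\rangle=0.4$ and $0.8$ of Ref. [1]. Nor do we prove that the bonding spin mode is gapless. Balancing the confinement energy $t\rho^2/m^2$ against an exchange energy $mt\rho^3$ suggests a polaron of $m\sim\rho^{-1/3}$ electrons and a correction of order $t\rho^{8/3}$ to the gap. That estimate is heuristic.

&nbsp;

[1] D. Poilblanc, D.J. Scalapino and W. Hanke, *Phys. Rev. B* **52**, 6796 (1995); cond-mat/9501093.

[2] M. Troyer, H. Tsunetsugu and T.M. Rice, *Phys. Rev. B* **53**, 251 (1996); C.A. Hayward and D. Poilblanc, *Phys. Rev. B* **53**, 11721 (1996).

[3] S. Bollmann, A. Osterkorn, E.J. König and S.R. Manmana, arXiv:2211.13065.

[4] L. Balents and M.P.A. Fisher, *Phys. Rev. B* **53**, 12133 (1996).

[5] T. Meng, M. Dixit, M. Garst and J.S. Meyer, *Phys. Rev. B* **83**, 125323 (2011).

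[6] M. Kohno, *Phys. Rev. B* **56**, 15015 (1997).

[7] J. Agerskov, R. Reuvers and J.P. Solovej, arXiv:2509.00536.

[8] M. Yamanaka, M. Oshikawa and I. Affleck, *Phys. Rev. Lett.* **79**, 1110 (1997); P. Gagliardini, S. Haas and T.M. Rice, *Phys. Rev. B* **58**, 9603 (1998).

[9] T. Grover, arXiv:2612.19847.

[10] H.L. Cycon, R.G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[11] M. Ogata and H. Shiba, *Phys. Rev. B* **41**, 2326 (1990).

[12] E. Müller-Hartmann, *J. Low Temp. Phys.* **99**, 349 (1995).

[13] M. Sigrist, H. Tsunetsugu and K. Ueda, *Phys. Rev. Lett.* **67**, 2211 (1991).
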